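\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\loc}{{\rm loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Yamabe flow: short proofs]{Yamabe flow: short proofs of convergence to steady solitons and of type II singularity formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Choi and Daskalopoulos on the conformally flat Yamabe flow: convergence to a steady soliton, both in $L^1_\loc$ and smoothly, and formation of type II singularities in finite and in infinite time. No barrier is constructed and no asymptotic result on solitons is quoted. The smooth convergence is obtained under a weaker assumption on the initial data.
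\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric in dimension $n\ge3$, with scalar curvature $R$. Hamilton's \emph{Yamabe flow} deforms $g$ within its conformal class by $\partial_tg=-R\,g$. For closed manifolds, convergence of the normalized flow was studied by Chow \cite{Ch}, Ye \cite{Y}, Schwetlick and Struwe \cite{SS} and Brendle \cite{B}. We consider the non-compact case of metrics $g=u^{1-m}\delta_{ij}$ on $\R^n$, for which the flow is the fast diffusion equation
\begin{equation}\label{eq-fde}
u_t=\frac{n-1}{m}\,\Delta u^m,\qquad m=\frac{n-2}{n+2}.
\end{equation}
Throughout the paper we write
\[
a=(n-1)(n-2),\qquad \gamma=\frac{2\beta}{1-m}=\frac{n+2}{2}\,\beta .
\]

For any $\beta,\lambda>0$ there is exactly one smooth positive radial solution $u_{\beta,\lambda}$ of
\begin{equation}\label{eq-profile}
\frac{n-1}{m}\,\Delta u^m+\beta\,x\cdot\nabla u+\gamma u=0\quad\text{on }\R^n,\qquad u(0)=\lambda ;
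\end{equation}
see \cite{DS2,Hs1}. These are the \emph{steady solitons}. Each of them generates the solution
\begin{equation}\label{eq-soliton}
e^{-\gamma t}\,u_{\beta,\lambda}(e^{-\beta t}x)
\end{equation}
of \eqref{eq-fde}.

Choi and Daskalopoulos \cite{CD} proved that if $|x|^2u_0^{1-m}=\frac a\beta(\ln|x|+K+o(1))$ at infinity, up to an integrable perturbation of $u_0$, then the rescaled flow converges to the soliton $u_{\beta,\lambda}$ selected by $K$. The convergence holds in $L^1_\loc$, and it is smooth if $u_0$ lies locally in the critical Marcinkiewicz space and obeys a pointwise bound at infinity. They also found the first type II singularities of the flow. Hsu \cite{Hs2} carried the convergence argument over to other exponents $m$, and gave a second derivation of the expansion of $u_{\beta,\lambda}$ starting from the first order asymptotics in \cite{Hs1}. Choi, Daskalopoulos and King \cite{CDK} later showed, for a class of data, that the finite time singularity is modeled on a steady soliton.

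We reprove all four theorems of \cite{CD}, numbered there 3.1, 3.6, 4.1 and 4.2. They are contained in Theorems \ref{thm-L1}, \ref{thm-smooth}, \ref{thm-finite} and \ref{thm-infinite} below. The proofs are shorter for three reasons.

In Section \ref{sec-asymp} we observe that the soliton equation can be integrated once, up to a term which has a sign and is integrable. This yields the expansion of $u_{\beta,\lambda}$ directly. It replaces the first order asymptotics of \cite{DS2,Hs1}, the separate discussion of $n<6$, $n=6$ and $n>6$ in \cite{CD}, and the integrating factor arguments of \cite{CD,Hs2}.

In Section \ref{sec-conv} we prove the convergence theorems. The proof of smooth convergence in \cite{CD} combines V\'azquez's delayed regularity theorem \cite[Theorem 6.1]{V1} with exterior barriers, whose purpose is to put the solution below a soliton. We do not need such a pointwise comparison. The $L^1$ contraction already bounds the mass of $u$ above the height $Ce^{-\gamma t}$, and a short level set iteration turns this into $u\le C'e^{-\gamma t}$. Both the barriers and the quoted theorem disappear, and the pointwise bound at infinity is no longer required.

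In Section \ref{sec-type2} we derive both type II theorems from one comparison with steady solitons. The shrinking solitons and their second order asymptotics \cite{DKS}, on which the finite time result of \cite{CD} rests, are not used.

Several ideas are taken from earlier work. Contracting in $L^1$ towards two neighboring solitons is the argument of \cite{CD}; see also \cite{DS1}. Proposition \ref{prop-smoothing} is a quantitative form of the delayed regularity in \cite{V1}, and its proof follows De Giorgi's method \cite{DG}. Detecting type II behavior through fast decay of $u$, comparing with steady solitons in infinite time, and using Barenblatt solutions as lower bounds all come from \cite{CD,DKS}. Besides the existence and uniqueness of $u_{\beta,\lambda}$, we quote only the basic facts about \eqref{eq-fde} listed at the start of Section \ref{sec-conv}.

\section{Asymptotics of the Steady Solitons}\label{sec-asymp}

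In terms of $\varphi=u^{1-m}$, equation \eqref{eq-fde} reads $\varphi_t=(n-1)\big(\Delta\ln\varphi+\frac{n-2}4|\nabla\ln\varphi|^2\big)$. For a positive radial solution put
\[
s=\ln|x|,\qquad w=|x|^2u^{1-m},\qquad q=\frac{w_s}{w}.
\]
Then $\partial_s\ln\varphi=q-2$, and the equation becomes
\begin{equation}\label{eq-cyl}
w_t=(n-1)\,q_s-a\Big(1-\frac{q^2}4\Big).
\end{equation}

\begin{prop}\label{prop-asymp}
The function $u_{\beta,\lambda}(x)$ is decreasing in $|x|$, increasing in $\lambda$, and continuous in $(\lambda,x)$. There is a constant $\kappa=\kappa(n)$ such that, with
\[
K(\beta,\lambda):=\frac{2\ln\lambda}{n+2}+\frac{\ln\beta}2+\kappa,
\]
we have
\begin{align}
|x|^2u_{\beta,\lambda}^{1-m}&=\frac a\beta\big(\ln|x|+K(\beta,\lambda)+o(1)\big)&&\text{as }|x|\to\infty,\label{eq-exp}\\
|x|^2u_{\beta,\lambda}^{1-m}&\ge\frac a\beta\big(\ln|x|+K(\beta,\lambda)-2\big)&&\text{for all }x\ne0.\label{eq-lower}
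\end{align}
\end{prop}

\begin{proof}
Let $U=u_{1,1}$, $W(s)=|x|^2U^{1-m}$ and $q=W'/W$. By scaling and uniqueness, $u_{\beta,\lambda}(x)=\lambda\,U(\sqrt{\beta\lambda^{1-m}}\,x)$, that is,
\[
|x|^2u_{\beta,\lambda}^{1-m}=\beta^{-1}\,W\Big(s+\frac{2\ln\lambda}{n+2}+\frac{\ln\beta}2\Big).
\]
So it is enough to show that $0<q<2$, which gives the two monotonicity statements, and to prove \eqref{eq-exp} and \eqref{eq-lower} for $\beta=\lambda=1$.

The solution \eqref{eq-soliton} generated by $U$ is $w=W(s-t)$, so \eqref{eq-cyl} gives
\begin{equation}\label{eq-ode}
W'+(n-1)\,q'=a-\frac a4\,q^2 .
\end{equation}
By \eqref{eq-profile} we have $\Delta U^m(0)<0$, hence $U_r<0$ for small $r=|x|>0$. Thus $q=2+(1-m)\,rU_r/U$ lies in $(0,2)$ for $s$ near $-\infty$. Since $W'=qW$, equation \eqref{eq-ode} gives $q'>0$ where $q=0$, and $q'<0$ where $q=2$. Therefore $0<q<2$ on $\R$.

Next, $W''=W(q'+q^2)$, so that
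\begin{equation}\label{eq-W2}
(n-1)\,W''=W\Big(a-\frac a4q^2+(n-1)q^2-W'\Big)<W\,(b-W'),
\end{equation}
where $b=a+4(n-1)$. As $W'\to0$ at $-\infty$, it follows that $W'<b$ on $\R$. Consequently
\[
\int_0^\infty q^2\,ds\le b\int_0^\infty\frac{W'}{W^2}\,ds\le\frac b{W(0)} .
\]
We may now integrate \eqref{eq-ode}. For some constant $\kappa$,
\begin{equation}\label{eq-integral}
W(s)=a\,(s+\kappa)-(n-1)\,q(s)+\frac a4\int_s^\infty q^2\qquad\text{for all }s\in\R .
\end{equation}
Since $(n-1)q<2a$, this gives \eqref{eq-lower}. In particular $W\to\infty$, so $q<b/W\to0$ as $s\to\infty$, and \eqref{eq-exp} follows.
\end{proof}

\begin{remark}
The third order term found in \cite{CD} is not needed below, but it also follows. As $q\to0$ and $W\to\infty$, the identity in \eqref{eq-W2} forces $W'\to a$. Hence $sq\to1$, and \eqref{eq-integral} gives $W=a(s+\kappa)+\frac{(n-1)(n-6)}{4s}+o(\frac1s)$.
\end{remark}

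\section{Long Time Convergence}\label{sec-conv}

We use the following standard facts about \eqref{eq-fde}.

\smallskip\noindent
(F1) \emph{Well-posedness and contraction} (\cite{HP}; see also \cite{GMP,V2}). For $0\le u_0\in L^1_\loc(\R^n)$, the solutions with data $\min(u_0,j)\chi_{\{|x|<j\}}$ increase, as $j\to\infty$, to a distributional solution $u\in C([0,\infty);L^1_\loc)$ with data $u_0$. This is what we call the solution. By uniqueness, a classical solution with the same data agrees with it. For any two solutions $u$ and $v$,
\[
t\mapsto\int_{\R^n}(u-v)_+\,dx\in[0,\infty]\quad\text{is non-increasing.}
\]
In particular, the comparison principle holds.

\smallskip\noindent
(F2) \emph{Energy inequality} (see \cite{V2}). Suppose that $u_0$ is bounded with compact support. Let $F$ be Lipschitz, non-decreasing and zero near $0$, and let $\Phi(z)=\int_0^zF$. Testing \eqref{eq-fde} with $F(u)$ gives, for $t_0\ge0$,
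\[
(n-1)\int_{t_0}^\infty\!\!\int_{\R^n}u^{m-1}F'(u)\,|\nabla u|^2\,dx\,dt\le\int_{\R^n}\Phi(u(x,t_0))\,dx .
\]

\smallskip\noindent
(F3) \emph{Interior regularity} (\cite[Section 1.5]{DK}, \cite{LSU}). A uniformly bounded family of solutions on $\R^n\times(t_1,t_2)$ is locally equicontinuous. On open sets where the family also has a positive lower bound, the solutions are smooth, with locally uniform bounds on all derivatives.

\smallskip
For a solution $u$ and a given $\beta>0$ we set $\bar u(x,t)=e^{\gamma t}u(e^{\beta t}x,t)$. This rescaling makes \eqref{eq-soliton} stationary.

\begin{theorem}\label{thm-L1}
Let $u$ be the solution with data $0\le u_0\in L^1_\loc(\R^n)$. Assume that $u_0=\phi+\psi$, where $\psi\in L^1(\R^n)$ and
\begin{equation}\label{eq-data}
|x|^2\phi^{1-m}=\frac a\beta\big(\ln|x|+K+o(1)\big)\qquad\text{as }|x|\to\infty
\end{equation}
for some $\beta>0$ and $K\in\R$. Let $\lambda$ be the unique number with $K(\beta,\lambda)=K$; equivalently, let $u_{\beta,\lambda}$ be the unique soliton satisfying \eqref{eq-data}. Then $\bar u(\cdot,t)\to u_{\beta,\lambda}$ in $L^1_\loc(\R^n)$ as $t\to\infty$.
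\end{theorem}

\begin{proof}
Take $0<\lambda_-<\lambda<\lambda_+$ and write $U_\pm=u_{\beta,\lambda_\pm}$. By \eqref{eq-exp} and \eqref{eq-data}, $U_-\le\phi\le U_+$ outside a ball. Hence
\begin{equation}\label{eq-E}
E:=\int_{\R^n}\big[(u_0-U_+)_++(U_--u_0)_+\big]\,dx<\infty .
\end{equation}
Apply (F1) to $u$ and the solutions \eqref{eq-soliton} generated by $U_\pm$, and change variables. We obtain
\[
\int_{\R^n}\big[(\bar u-U_+)_++(U_--\bar u)_+\big]\,dx\le E\,e^{(\gamma-n\beta)t}=E\,e^{-\frac{n-2}2\beta t}.
\]
Since $U_-\le u_{\beta,\lambda}\le U_+$, it follows that for every ball $B$,
\[
\limsup_{t\to\infty}\int_B|\bar u-u_{\beta,\lambda}|\,dx\le\int_B(U_+-U_-)\,dx .
\]
The right side tends to zero as $\lambda_\pm\to\lambda$.
\end{proof}

We turn to smooth convergence. The critical exponent is $p^*=(1-m)\frac n2=1+m$. Recall that $f\in M^{p^*}_\loc(\R^n)$ means that for each ball $B$ there is $N$ with $\int_D|f|\le N|D|^{1-1/p^*}$ for all measurable $D\subset B$.

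\begin{theorem}\label{thm-smooth}
In the setting of Theorem \ref{thm-L1}, assume also that
\begin{equation}\label{eq-weak}
\limsup_{h\to\infty}\;h^m\int_{\R^n}(u_0-h)_+\,dx<\infty .
\end{equation}
Then $\bar u(\cdot,t)\to u_{\beta,\lambda}$ smoothly on compact sets as $t\to\infty$. Condition \eqref{eq-weak} holds in particular under the assumptions of \cite[Theorem 3.6]{CD}, namely
\begin{equation}\label{eq-CD}
u_0\in M^{p^*}_\loc(\R^n)\qquad\text{and}\qquad\limsup_{|x|\to\infty}\Big[|x|^2u_0^{1-m}-\frac a\beta\ln|x|\Big]<\infty .
\end{equation}
\end{theorem}

The proof rests on one estimate. For a solution $u$ and a level $l>0$, let
\[
\mu(l,t)=\big|\{u(\cdot,t)>l\}\big|,\qquad I(l,t)=\int_{\R^n}(u(x,t)-l)_+\,dx=\int_l^\infty\mu(l',t)\,dl' .
\]
Constants are solutions, so by (F1) the function $I$ is non-increasing in $t$, as well as in $l$.

\begin{prop}\label{prop-smoothing}
There is $C_0=C_0(n)$ with the following property. If $k,A>0$, $t_0\ge0$ and
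\[
I(k+h,t_0)\le A\,h^{-m}\qquad\text{for all }h>0,
\]
then $u(\cdot,t)\le2k$ for all $t\ge t_0+C_0A^{2/n}$.
\end{prop}

\begin{proof}
The approximating solutions in (F1) lie below $u$, so they satisfy the hypothesis too. We may therefore assume that $u_0$ is bounded with compact support. Below, $C$ denotes constants depending only on $n$. Put $T=C_0A^{2/n}$ and
\[
k_i=(2-2^{-i})k,\qquad t_i=t_0+(1-2^{-i})T,\qquad A_i=2^{-ni}A .
\]
We show by induction that
\begin{equation}\label{eq-ind}
I(k_i+h,t)\le A_i\,h^{-m}\qquad\text{for all }h>0,\ t\ge t_i .
\end{equation}
Letting $i\to\infty$ then gives $I(2k+h,t)=0$ for all $h>0$ and $t\ge t_0+T$, which is the assertion.

The case $i=0$ is the hypothesis. Assume \eqref{eq-ind} for some $i$. Fix $l>k_{i+1}$, and let
\[
h=\frac{l-k_i}2,\qquad f=F(u)=\min\{(u-k_i-h)_+,\,h\}.
\]
By (F2) and \eqref{eq-ind},
\[
\int_{t_i}^\infty\!\!\int_{\R^n}u^{m-1}|\nabla f|^2\,dx\,dt\le h\,I(k_i+h,t_i)\le A_i\,h^{1-m}.
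\]
On $\{u>l\}$ we have $f=h$ and $\nabla f=0$, and elsewhere $u^{m-1}\ge l^{m-1}$. The Sobolev inequality $\|f\|_{2n/(n-2)}^2\le C\|\nabla f\|_2^2$ therefore gives
\[
h^2\int_{t_i}^\infty\mu(l,t)^{1-\frac2n}\,dt\le C\,l^{1-m}A_i\,h^{1-m}.
\]
For $t\ge t_i$ we also have $\mu(l,t)\le h^{-1}I(k_i+h,t)\le A_ih^{-1-m}$. As $\frac2n(1+m)=1-m$, this says that $\mu(l,t)^{2/n}\le A_i^{2/n}h^{m-1}$. Combining the two bounds,
\[
\int_{t_i}^\infty\mu(l,t)\,dt\le C\,A_i^{1+\frac2n}\Big(\frac lh\Big)^{1-m}h^{-1-m}\le C\,2^iA_i^{1+\frac2n}\,(l-k_{i+1})^{-1-m},
\]
where we used $l/h\le2k_{i+1}/(k_{i+1}-k_i)\le2^{i+3}$ and $2h>l-k_{i+1}$.

Now let $\eta>0$ and integrate over $l>k_{i+1}+\eta$. Since $I$ is non-increasing in $t$,
\[
2^{-i-1}T\;I(k_{i+1}+\eta,t_{i+1})\le\int_{t_i}^{t_{i+1}}I(k_{i+1}+\eta,t)\,dt\le C\,2^iA_i^{1+\frac2n}\eta^{-m}.
\]
Because $4^iA_i^{2/n}=A^{2/n}=T/C_0$, we arrive at $I(k_{i+1}+\eta,t_{i+1})\le(C/C_0)A_i\,\eta^{-m}$. This is \eqref{eq-ind} for $i+1$, provided that $C_0\ge2^nC$.
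\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Fix $\lambda_+$ and $E$ as in \eqref{eq-E}, and let $k(t)=\lambda_+e^{-\gamma t}$. This is the maximum at time $t$ of the solution generated by $U_+$, so (F1) gives $I(k(t),t)\le E$. By \eqref{eq-weak} there are $N$ and $h_0$ such that $I(h,t)\le I(h,0)\le Nh^{-m}$ for $h\ge h_0$. Using the first bound for $h\le h_0$ and the second for $h\ge h_0$, we find
\[
I(k(t)+h,t)\le A\,h^{-m}\qquad\text{for all }h>0,\ t\ge0,
\]
where $A=\max(N,Eh_0^m)$ does not depend on $t$. With $T=C_0A^{2/n}$, Proposition \ref{prop-smoothing} yields $u(\cdot,t+T)\le2k(t)$. In other words,
\[
\bar u(\cdot,t)\le2\lambda_+e^{\gamma T}\qquad\text{for all }t\ge T .
\]
Hence, for $\tau\ge T+1$, the functions
\[
e^{\gamma\tau}u(e^{\beta\tau}x,\tau+t)=e^{-\gamma t}\,\bar u(e^{-\beta t}x,\tau+t),\qquad |t|<1,
\]
form a uniformly bounded family of solutions of \eqref{eq-fde}. By Theorem \ref{thm-L1}, for each $t$ they converge in $L^1_\loc$ to \eqref{eq-soliton} as $\tau\to\infty$. By (F3) the convergence is locally uniform and then, the limit being positive, smooth. Taking $t=0$ proves the first assertion.

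Finally, assume \eqref{eq-CD}. For $h\ge1$ the set $D=\{u_0>h\}$ lies in a fixed ball, so $h|D|\le\int_Du_0\le N|D|^{m/(1+m)}$ with $N$ independent of $h$. Thus $|D|\le(N/h)^{1+m}$ and $\int_Du_0\le N^{1+m}h^{-m}$, which gives \eqref{eq-weak}.
\end{proof}

\section{Formation of Type II Singularities}\label{sec-type2}

A singularity at a finite time $T$ is of \emph{type II} if $(T-t)|{\rm Rm}|$ is unbounded. A solution defined for all $t\ge0$ has a \emph{type II singularity at infinity} if $|{\rm Rm}|$ is unbounded. Since $|R|\le C(n)|{\rm Rm}|$, it suffices in both cases to show that $R$ is large. We do so at every point, by means of the identity
\begin{equation}\label{eq-R}
u^{1-m}(x,t)=u^{1-m}(x,t_0)\,\exp\Big(-\int_{t_0}^tR(x,t')\,dt'\Big),
\end{equation}
which is the integrated form of $\partial_tg=-R\,g$.

In this section $u$ is the solution with data $0<u_0\in L^\infty(\R^n)\cap C(\R^n)$, and $w_0=|x|^2u_0^{1-m}$. We begin with a lower and an upper bound.

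\begin{lemma}\label{lem-below}
If $\liminf_{|x|\to\infty}w_0\ge aT$, where $0<T\le\infty$, then $g(t)=u^{1-m}\delta_{ij}$ is a smooth complete metric for $0<t<T$.
\end{lemma}

\begin{proof}
For $0<S<T$ and $c>0$, the Barenblatt function $v$ defined by
\[
v^{1-m}=\frac{a\,(S-t)}{|x|^2+c\,(S-t)^{-1/m}},\qquad 0\le t<S,
\]
solves \eqref{eq-fde}. Indeed, if we write $|x|^2v^{1-m}=a(S-t)(1-\theta)$, then $q=2\theta$ and both sides of \eqref{eq-cyl} equal $-a(1-\theta)(1+\theta/m)$. We have $v(\cdot,0)\le u_0$ outside a ball independent of $c$, and also inside this ball once $c$ is large. Hence $v\le u\le\sup u_0$ for $t<S$. Smoothness follows from (F3), and completeness from that of $v^{1-m}\delta_{ij}$.
\end{proof}

\begin{lemma}\label{lem-above}
Let $\beta,\rho>0$ and $\sigma\in\R$, and put $\ell(r)=\frac a\beta(\ln r+\sigma)$. Suppose that
\[
w_0(x)\le\ell(|x|)\ \text{ for }|x|\ge\rho,\qquad\text{and}\qquad\rho^2\sup u_0^{1-m}\le\ell(\rho).
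\]
Then $u^{1-m}(\cdot,t)\le C(n)\,\beta^{-1}e^{2(\sigma-\beta t)}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $K(\beta,\lambda)-2=\sigma$, that is, $\lambda^{1-m}=\beta^{-1}e^{2(\sigma+2-\kappa)}$. By \eqref{eq-lower}, $u_0\le u_{\beta,\lambda}$ for $|x|\ge\rho$, and $\sup u_0\le u_{\beta,\lambda}$ on $|x|=\rho$. Since $u_{\beta,\lambda}$ decreases in $|x|$, we get $u_0\le u_{\beta,\lambda}$ on $\R^n$. Comparison with \eqref{eq-soliton} gives $u\le\lambda e^{-\gamma t}$, which is the claim.
\end{proof}

\begin{theorem}\label{thm-finite}
Let $0<T<\infty$. Assume that $w_0<aT$ on $\R^n$ and that, as $|x|\to\infty$,
\[
w_0\to aT\qquad\text{and}\qquad|x|^\epsilon\,(aT-w_0)\to\infty\ \text{ for every }\epsilon>0 .
\]
Then the flow is smooth and complete for $0<t<T$, becomes extinct at $T$, and has a type II singularity there. In fact, $\limsup_{t\to T}\,(T-t)R(x,t)=\infty$ for every $x\in\R^n$.
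\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem-below}. For $L>0$ let
\[
\delta=\delta(L)=\min_{|x|\le e^L}(aT-w_0).
\]
This function is positive and continuous, and it tends to $0$ as $L\to\infty$. By assumption, $\delta(L)\ge c_\epsilon e^{-\epsilon L}$ for every $\epsilon>0$, with some $c_\epsilon>0$. Set
\[
\tau=\frac{\delta}{4a},\qquad\beta=\frac L{2\tau},\qquad\sigma=\beta T-L,\qquad\rho=e^{-L}.
\]
The function $\ell$ of Lemma \ref{lem-above} is then
\[
\ell(r)=aT+\frac{\delta}{2L}\,(\ln r-L).
\]
It is at least $aT$ for $r\ge e^L$, and at least $aT-\delta$ for $r\ge\rho$. Hence $w_0\le\ell(|x|)$ for $|x|\ge\rho$. The second hypothesis of the lemma holds for large $L$, because $\rho\to0$ while $\ell(\rho)=aT-\delta\to aT$. At $t=T-\tau$ we have $2(\sigma-\beta t)=-L$. Since $\beta\to\infty$, we conclude that for large $L$,
\[
u^{1-m}(\cdot,T-\tau)\le e^{-L}\le C_\epsilon\,\tau^{1/\epsilon}.
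\]
As $L\to\infty$, the number $\tau$ runs through all small positive values. Thus $\sup u^{1-m}(\cdot,t)$ tends to zero faster than any power of $T-t$ as $t\to T$. In particular, $u$ becomes extinct at $T$.

If $R(x,t)\le M/(T-t)$ held for some $x$, some $M$ and all $t$ close to $T$, then \eqref{eq-R} would give $u^{1-m}(x,t)\ge c\,(T-t)^M$ with $c>0$. This is impossible.
\end{proof}

\begin{theorem}\label{thm-infinite}
Assume that $w_0\to\infty$ and $w_0/\ln|x|\to0$ as $|x|\to\infty$. Then the flow is smooth and complete for all $t>0$, and has a type II singularity at infinity. In fact, $\limsup_{t\to\infty}R(x,t)=\infty$ for every $x\in\R^n$.
\end{theorem}

\begin{proof}
Lemma \ref{lem-below} applies with $T=\infty$. Given any $\beta>0$, the function $w_0-\frac a\beta\ln|x|$ is bounded above on $|x|\ge1$, so Lemma \ref{lem-above} applies with $\rho=1$ and $\sigma$ large. Thus $u^{1-m}\le C_\beta\,e^{-2\beta t}$. By \eqref{eq-R}, $\limsup_{t\to\infty}R(x,t)\ge2\beta$ for every $x$, and $\beta$ is arbitrary.
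\end{proof}

\begin{thebibliography}{GMP}

\bibitem[B]{B} S. Brendle, \emph{Convergence of the Yamabe flow for arbitrary initial energy}, J. Differential Geom. 69 (2005), 217--278.

\bibitem[CD]{CD} B. Choi and P. Daskalopoulos, \emph{Yamabe flow: steady solitons and type II singularities}, arXiv:1709.03192 (2017).

\bibitem[CDK]{CDK} B. Choi, P. Daskalopoulos and J. King, \emph{Type II singularities on complete non-compact Yamabe flow}, arXiv:1809.05281 (2018).

\bibitem[Ch]{Ch} B. Chow, \emph{The Yamabe flow on locally conformally flat manifolds with positive Ricci curvature}, Comm. Pure Appl. Math. 45 (1992), 1003--1014.

\bibitem[DK]{DK} P. Daskalopoulos and C. E. Kenig, \emph{Degenerate Diffusions: Initial Value Problems and Local Regularity Theory}, EMS Tracts in Mathematics 1, European Mathematical Society, 2007.

\bibitem[DKS]{DKS} P. Daskalopoulos, J. King and N. Sesum, \emph{Extinction profile of complete non-compact solutions to the Yamabe flow}, arXiv:1306.0859 (2013).

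\bibitem[DS1]{DS1} P. Daskalopoulos and N. Sesum, \emph{On the extinction profile of solutions to fast diffusion}, J. Reine Angew. Math. 622 (2008), 95--119.

\bibitem[DS2]{DS2} P. Daskalopoulos and N. Sesum, \emph{The classification of locally conformally flat Yamabe solitons}, Adv. Math. 240 (2013), 346--369.

\bibitem[DG]{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Natur. (3) 3 (1957), 25--43.

\bibitem[GMP]{GMP} G. Grillo, M. Muratori and F. Punzo, \emph{Fast diffusion on noncompact manifolds: well-posedness theory and connections with semilinear elliptic equations}, arXiv:2003.12446 (2020).

\bibitem[HP]{HP} M. A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem[Hs1]{Hs1} S.-Y. Hsu, \emph{Singular limit and exact decay rate of a nonlinear elliptic equation}, Nonlinear Anal. 75 (2012), 3443--3455.

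\bibitem[Hs2]{Hs2} S.-Y. Hsu, \emph{Global behaviour of solutions of the fast diffusion equation}, arXiv:1710.06108 (2017).

\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Transl. Math. Monogr. 23, American Mathematical Society, 1968.

\bibitem[SS]{SS} H. Schwetlick and M. Struwe, \emph{Convergence of the Yamabe flow for ``large'' energies}, J. Reine Angew. Math. 562 (2003), 59--100.

\bibitem[V1]{V1} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.

\bibitem[V2]{V2} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\bibitem[Y]{Y} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. 39 (1994), 35--50.

\end{thebibliography}

\end{document}
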